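\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Th}{\operatorname{Th}_2}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Proj}{\operatorname{Proj}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{On a tangent vector killed by the theta map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Substituting the second order theta-constants into code polynomials
gives a map from the Siegel modular variety of degree $g$ to the
projective variety of the ring of code polynomials. Oura and Salvati
Manni proved that it is not an embedding for $g\geq4$. We give a short
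proof: at a generic point of $\HH_2\times\HH_{g-2}$ the monomial
$\tau_{13}\tau_{24}$ is a local function on the modular variety, but it
is not a holomorphic function of these theta-constants. It follows that
the theta map fails to be surjective in every sufficiently large even
weight.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Igusa, cf.\ \cite{Ig}, theta-constants have been a
basic tool for describing graded rings of Siegel modular forms. Runge
used those of the second order to define a homomorphism
$$\Th:R_g\to M(\Gamma_g)$$
from the ring of code polynomials to the ring of modular forms of degree
$g$. He proved that for $g\leq3$ every form of even weight is obtained
in this way, cf.\ \cite{Ru}, \cite{Ru2} and \cite{Ru3}.\smallskip

For $g\geq5$ this is false by a result of Salvati Manni \cite{SM1}. The
question was settled by Oura and Salvati Manni \cite{OSM}. They showed
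that the associated morphism
$$\Theta_2:\overline{\HH_g/\Gamma_g}\to\Proj(R_g)$$
is not an embedding for any $g\geq4$.

Their argument takes place at a generic diagonal period matrix. By
\cite{SM3}, the dimension of the tangent space of $\HH_g/\Gamma_g(2,4)$
at such a point is found by counting cycles in a complete graph, and it
exceeds $2^g-1$. To carry this inequality down to level one, they show
that $\Gamma_g/\Gamma_g(2,4)$ acts freely both at the point and at its
image in $\PP^{2^g-1}$. For the image they need an injectivity statement,
which rests on the description of reducible points by vanishing
theta-constants, cf.\ \cite{SM2}.\smallskip

In this note we work at a period matrix with two blocks, of sizes $2$
and $g-2$, and we write down one tangent vector in the kernel of the
differential of $\Theta_2$. It is the value at that point of
$$\Omega=\frac{\partial^2}{\partial\tau_{13}\,\partial\tau_{24}}
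-\frac{\partial^2}{\partial\tau_{14}\,\partial\tau_{23}}.$$
The proof consists of the chain rule, a termwise differentiation and the
computation of a stabilizer. It needs no level structure, no count of
dimensions and no injectivity statement.\smallskip

The idea of looking for the obstruction in the quotient singularity at a
reducible point is taken from \cite{SM3} and \cite{OSM}, and our
Proposition \ref{stab} is the analogue for two blocks of Proposition 4
in \cite{OSM}. The degeneration of the first derivatives of the
theta-constants at reducible points is well known, cf.\ \cite{Sa} and
\cite{vG}; for Taylor expansions near diagonal matrices see \cite{GSM}.
The fact that $\Omega$ annihilates theta-constants is a classical
consequence of the heat equation. Differential operators of this kind,
followed by restriction to the diagonal blocks, are familiar from
\cite{Bo2} and \cite{Ib}. No result from the papers in this paragraph is
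used below.

\section{Notation and Context}

We keep the notation of \cite{OSM}. The group $\Gamma_g=Sp(g,\Z)$ acts
properly discontinuously on the Siegel upper-half space $\HH_g$ by
$$\sigma\cdot\tau=(A\tau+B)(C\tau+D)^{-1},\qquad
\sigma=\begin{pmatrix}A&B\\ C&D\end{pmatrix}.$$
We use the entries $\tau_{ij}$, $i\leq j$, as coordinates and put
$\partial_{ij}=\partial/\partial\tau_{ij}$. Let
$p:\HH_g\to\HH_g/\Gamma_g$ be the projection. By the construction of the
quotient as a complex space, cf.\ \cite{Ca}, the holomorphic germs at
$p(\tau_0)$ are the holomorphic germs at $\tau_0$ that are invariant
under the stabilizer of $\tau_0$. The quotient is an open subspace of
the Satake compactification $\overline{\HH_g/\Gamma_g}$.

We write $[\Gamma_g,n]$ for the space of modular forms of weight $n$ and
$M(\Gamma_g)$ for the graded ring of all modular forms. An exponent
$(k)$ on a graded ring selects the degrees divisible by $k$.\smallskip

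The second order theta-constants are
$$\theta_2[a](\tau)=\sum_{m\in\Z^g+a/2}e^{2\pi i\,m'\tau m},\qquad
a\in\F_2^g=\Z^g/2\Z^g,$$
where the prime denotes transposition. They have no common zero, so they
define a holomorphic map $\vec\theta_2:\HH_g\to\C^{2^g}\setminus\{0\}$.

Let $H_g$ be the finite group generated by the matrices
$$\Big(\frac{1+i}{2}\Big)^g\big((-1)^{a'b}\big)_{a,b\in\F_2^g}
\quad\text{and}\quad\diag\big(i^{a'Sa}\big)_{a\in\F_2^g},$$
with $S$ integral and symmetric, and let $R_g$ be its ring of invariants
in $\C[F_a:a\in\F_2^g]$. The theta map $\Th:R_g\to M(\Gamma_g)^{(2)}$ is
the substitution $F_a\mapsto\theta_2[a]$; it sends degree $2n$ to weight
$n$. All that we shall use about the induced morphism $\Theta_2$ is its
defining property
\begin{equation}\label{factor}
\Theta_2\circ p=q\circ\vec\theta_2,
\end{equation}
where $q:\C^{2^g}\setminus\{0\}\to\PP^{2^g-1}/H_g=\Proj(R_g)$ is the
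natural holomorphic map.

\section{The map $\vec\theta_2$}

From now on $g\geq4$. We consider the involution
$$\iota(\tau)=P\tau P,\qquad P=\diag(-1_2,1_{g-2}).$$
It changes the sign of the coordinates $\tau_{ij}$ with $i\leq2<j$ and
preserves the others. Its fixed locus is the set
$\HH_2\times\HH_{g-2}$ of block diagonal matrices. For a point $\tau_0$
of this locus and a function $f$ holomorphic near $\tau_0$, we set
$$\delta(f)=(\Omega f)(\tau_0)
=(\partial_{13}\partial_{24}f-\partial_{14}\partial_{23}f)(\tau_0).$$
Although $\Omega$ has order two, $\delta$ is a derivation on
$\iota$-invariant functions.

\begin{lem}\label{chain}
Let $f=(f_1,\dots,f_N)$ be holomorphic near $\tau_0$ and
$\iota$-invariant, and let $\Phi(x_1,\dots,x_N)$ be holomorphic near
$f(\tau_0)$. Then
$$\delta(\Phi\circ f)=\sum_{r=1}^N
\frac{\partial\Phi}{\partial x_r}\big(f(\tau_0)\big)\,\delta(f_r).$$
\end{lem}

\begin{proof}
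Each of the other terms produced by the chain rule has a factor
$\partial_{ij}f_r(\tau_0)$ with $i\leq2<j$. Such a derivative is odd
under $\iota$, so it vanishes at the fixed point $\tau_0$.
\end{proof}

\begin{prop}\label{kill}
We have $\delta(\Phi\circ\vec\theta_2)=0$ for every function $\Phi$
holomorphic near $\vec\theta_2(\tau_0)$.
\end{prop}

\begin{proof}
The matrix $P$ permutes $\Z^g+a/2$, so $\theta_2[a]$ is
$\iota$-invariant. The operator $\Omega$ multiplies the term
$e^{2\pi i\,m'\tau m}$ by
$$(4\pi i)^2\,(m_1m_3\cdot m_2m_4-m_1m_4\cdot m_2m_3)=0,$$
so $\delta(\theta_2[a])=0$. Now apply Lemma \ref{chain}.
\end{proof}

\section{The map $\Theta_2$}

We call $\tau_0\in\HH_2\times\HH_{g-2}$ \emph{generic} if the entries of
its two blocks, on and above the diagonal, are algebraically independent
over $\Q$. This excludes only countably many hypersurfaces, so generic
points are dense in $\HH_2\times\HH_{g-2}$.

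\begin{prop}\label{stab}
If $\sigma\in\Gamma_g$ fixes a generic point $\tau_0$, then $\sigma$
acts on $\HH_g$ as the identity or as $\iota$.
\end{prop}

\begin{proof}
The equation $AX+B=XCX+XD$ has integral coefficients and holds for
$X=\tau_0$. Hence it holds for all symmetric block diagonal $X$ with
blocks of sizes $2$ and $g-2$. Taking $X=t1_g$ with $t$ variable, we get
$B=C=0$ and $A=D$. So $A$ commutes with every such $X$. The diagonal $X$
show that $A$ is diagonal, and then the others show that it is scalar on
each block. As $A\in GL(g,\Z)$, we have $A=\pm1_g$ or $A=\pm P$.
\end{proof}

We can now prove the main result of \cite{OSM}.

\begin{thm}\label{main}
For $g\geq4$, the morphism
$\Theta_2:\overline{\HH_g/\Gamma_g}\to\Proj(R_g)$ is not an embedding.
\end{thm}

\begin{proof}
Let $\tau_0$ be generic. The function $\tau_{13}\tau_{24}$ is
$\iota$-invariant, so by Proposition \ref{stab} it defines a holomorphic
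germ at $p(\tau_0)$. If $\Theta_2$ were an embedding, even just near
$p(\tau_0)$, this germ would be the pull-back of a holomorphic germ
$\varphi$ on $\Proj(R_g)$. By \eqref{factor} we would have
$\tau_{13}\tau_{24}=(\varphi\circ q)\circ\vec\theta_2$ near $\tau_0$, and
Proposition \ref{kill} would give $\delta(\tau_{13}\tau_{24})=0$. But
$\delta(\tau_{13}\tau_{24})=1$.
\end{proof}

Being a local embedding is an open condition, and generic points are
dense. So the proof shows that $\Theta_2$ is not a local embedding at
any point of $p(\HH_2\times\HH_{g-2})$. This includes the completely
reducible points considered in \cite{OSM}.\smallskip

A surjection of graded rings induces a closed embedding of the
associated projective varieties, and this is how the non-surjectivity of
$\Th$ is deduced in \cite{OSM}. The functional $\delta$ also gives
information on each single weight. For this we use the theorem of Baily
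\cite{Ba}: for a suitable even $w$, a basis of $[\Gamma_g,w]$ embeds
$\overline{\HH_g/\Gamma_g}$ in a projective space.

\begin{cor}\label{weights}
Let $g\geq4$. For every sufficiently large even $n$, some form in
$[\Gamma_g,n]$ is not a polynomial in the second order theta-constants.
In particular there is no $k\geq1$ for which
$$\Th:R_g^{(4k)}\to M(\Gamma_g)^{(2k)}$$
is surjective.
\end{cor}

\begin{proof}
The Siegel Eisenstein series $E_{2g}$ and $E_{2g+2}$, of weights $2g$
and $2g+2$, have constant term $1$. So their values at $t\tau_0$ tend to
$1$ as $t\to+\infty$. Replacing a generic $\tau_0$ by a large integral
multiple, we may assume that neither of them vanishes at $\tau_0$.

Choose a basis $f_0,\dots,f_N$ of $[\Gamma_g,w]$ with
$f_0(\tau_0)\neq0$ and $f_r(\tau_0)=0$ for $r\geq1$. All modular forms
are $\iota$-invariant, since $\diag(P,P)\in\Gamma_g$ and $\det P=1$. By
Baily's theorem and Proposition \ref{stab}, near $\tau_0$ the function
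$\tau_{13}\tau_{24}$ is a holomorphic function of
$f_1/f_0,\dots,f_N/f_0$. Hence Lemma \ref{chain} gives
$\delta(f_r/f_0)\neq0$ for some $r\geq1$.

For every large even $n$ there is a monomial $h$ in $E_{2g}$ and
$E_{2g+2}$ of weight $n-w$. Applying Lemma \ref{chain} to the product of
$f_r/f_0$ and $f_0h$, we get
$$\delta(f_rh)=f_0(\tau_0)\,h(\tau_0)\,\delta(f_r/f_0)\neq0.$$
By Proposition \ref{kill}, the form $f_rh\in[\Gamma_g,n]$ is not a
polynomial in the $\theta_2[a]$.
\end{proof}

Finally, let $\C[\vartheta_\Lambda]$ be the ring generated by the theta
series of degree $g$ of the even unimodular lattices. It contains
$[\Gamma_g,n]$ for all large $n$ divisible by $4$, cf.\ \cite{Bo}. Thus
Corollary \ref{weights} gives the following statement, which was
obtained in \cite{OSM} for infinitely many weights.

\begin{cor}
For $g\geq4$, the image of $R_g^{(8)}$ under $\Th$ misses an element of
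$\C[\vartheta_\Lambda]$ in every sufficiently large weight divisible
by $4$.
\end{cor}

\end{document}
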